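\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Heis}{\mathrm{Heis}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The lifting property, property FD, and polycyclic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournier-Facio and Willett proved the lifting property and property FD for finitely generated $3$-manifold groups, virtually free-by-cyclic groups, limit groups, chordal right-angled Artin groups, and many one-relator groups. We give a short proof of their theorem that treats the two properties together. The main step is a combination theorem: both properties pass from the vertex groups to the fundamental group of a finite graph of groups, provided that the edge groups embed in a polycyclic quotient.
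\end{abstract}

\section{Introduction}

Let $\Gamma$ be a countable group, with full group $C^*$-algebra $C^*\Gamma$. Kirchberg's \emph{lifting property (LP)} \cite{Ki93} asks that completely positive maps from $C^*\Gamma$ to a quotient $C^*$-algebra can be lifted. \emph{Property FD} of Lubotzky--Shalom \cite{LS} asks that the representations of $\Gamma$ with finite image determine the norm of $C^*\Gamma$. Fournier-Facio and Willett \cite{FW} established both for several standard families of groups, and our purpose is to give a short proof of their theorem.

\subsubsection*{The LP and property FD in representation stability}

The two properties work well as a pair. Given an approximate representation of $\Gamma$, the LP shows that it is close to a corner of a genuine representation, and property FD lets one choose that representation to be finite-dimensional. The conclusion is known as \emph{very flexible stability}; see Definition \ref{stab def}.

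\subsubsection*{Examples with the LP and property FD}

The following is \cite[Theorem 1.2]{FW}.

\begin{theorem}[Fournier-Facio--Willett]\label{main}
A finitely generated group has the LP and property FD if it is any of the following:
\begin{enumerate}[(i)]
\item the fundamental group of a connected manifold of dimension at most $3$;
\item a virtually free-by-cyclic group;
\item a one-relator group with torsion, negative immersions, non-trivial center, or a $C'(1/6)$ relator;
\item a limit group;
\item the right-angled Artin group of a chordal graph.
\end{enumerate}
Each of these groups is very flexibly stable for the operator norm, the Hilbert--Schmidt norm, and the normalized Schatten $p$-norms.
\end{theorem}

\begin{proof}
Parts (i)--(v) are, in order, Theorem \ref{manifold}, Proposition \ref{fbc}, Example \ref{onerel}, Proposition \ref{limit} and Proposition \ref{raag}. Stability is Theorem \ref{stab}.
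\end{proof}

We use two permanence results. The first, Proposition \ref{ext}, deals with amenable extensions, and obtains both properties from one pair of explicit completely positive maps. The second is as follows.

\begin{theorem}\label{comb}
Let $\Gamma$ be the fundamental group of a finite graph of countable groups. Suppose that some homomorphism from $\Gamma$ to a polycyclic group is injective on every edge group. If all vertex groups have the LP and property FD, then so does $\Gamma$.
\end{theorem}

This one statement handles free products, limit groups, chordal right-angled Artin groups and closed graph manifolds. For graph manifolds, which are the hardest case in \cite{FW}, it is enough to write down two homomorphisms to the Heisenberg group.

\subsubsection*{Earlier work}

In \cite{FW}, the LP is passed to amenable extensions using twisted crossed products, Morita equivalence, and a theorem of Buss--Echterhoff--Willett. Property FD is proved separately. That argument uses a relative free product theorem, the semidirect product theorem of Shulman--Skalski \cite{SS}, Linton's embedding theorem \cite{Li}, subgroup separability for limit groups and Seifert manifolds, and the theory of efficient graphs of groups. Both halves also use results of Kielak--Linton on $3$-manifold groups. None of these tools is needed here.

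We do keep some of the same structure theory: geometrization and virtual fibering for (i), and the theorems showing that (iii) is a case of (ii). For (ii) and (iv) we use the older theorems of Feighn--Handel and Kharlampovich--Myasnikov. We do not treat property MD, which is the subject of the appendix to \cite{FW}.

Several ideas below are borrowed. The maps in Proposition \ref{ext} are modelled on the usual proof of nuclearity for crossed products by amenable groups \cite[Section 4.2]{BO}. The LP half of that proposition is proved differently in \cite{FW}, and its FD half is a variant of \cite[Corollary 2.5]{LS}. The LP half of Theorem \ref{comb}, with its short deduction from Bass--Serre theory, is in \cite[Section 4.1]{FW}.

The FD half of Theorem \ref{comb} appears to be new. Its proof approximates the vertex groups separately, as Exel--Loring \cite{EL} do for free products, and ends by factoring through a virtually free group, as in \cite[Section 5.4]{FW}. The additional step is to repair the edge relations, using an explicit form of Fell's absorption principle. Gao--Kunnawalkam Elayavalli--Manzoor--Patchell \cite{GKMP} combine absorption with virtually free quotients in a different way, to study the \emph{reduced} $C^*$-algebras of amalgams $G*_H(H\times L)$.

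\subsubsection*{Outline of the paper}

Section \ref{s:bg} collects definitions and classical facts. Section \ref{s:perm} proves the two permanence results, and Section \ref{s:ex} applies them to the five families. Section \ref{s:stab} deduces stability.

\section{Background on the LP and property FD}\label{s:bg}

All groups are countable and all representations are unitary. We abbreviate unital (respectively, contractive) completely positive to ucp (respectively, ccp).

\begin{definition}
A unital $C^*$-algebra $A$ has the \emph{LP} if every ccp map from $A$ to a quotient $C^*$-algebra $B/J$ lifts to a ccp map $A\to B$. A group $\Gamma$ has the LP if $C^*\Gamma$ does.
\end{definition}

If $B$ and the given map are unital, the lift can be taken to be ucp \cite[Lemma 13.1.2]{BO}.

\begin{definition}
For $a\in\C[\Gamma]$, write $\|a\|$ for the norm of $a$ in $C^*\Gamma$, and set
\[
\|a\|_{\fin}=\sup\{\|\sigma(a)\| : \sigma\text{ a representation of $\Gamma$ with finite image}\}.
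\]
The group $\Gamma$ has \emph{property FD} if $\|a\|_\fin=\|a\|$ for all $a\in\C[\Gamma]$.
\end{definition}

This is equivalent to the original formulation, that the representations with finite image are dense in the Fell topology \cite[Theorem 3.4.4]{Dix}. We write $\G$ for the class of groups having both the LP and property FD.

For $H\leq\Gamma$, the algebra $C^*H$ embeds isometrically in $C^*\Gamma$, and there is a ucp map $E_H\colon C^*\Gamma\to C^*H$ that fixes $H$ and sends $\Gamma\setminus H$ to zero \cite[Section 2.5]{BO}. Thus each property passes to subgroups: for FD, restrict representations; for the LP, lift $\phi\circ E_H$ and restrict.

We quote two groups of classical results. For the first, see \cite[Theorem 13.1.3]{BO} and \cite[Theorem 2.2]{LS}; the FD statement is also proved in \cite{Ke}.

\begin{theorem}[Kirchberg, Lubotzky--Shalom]\label{free}
Free groups belong to $\G$. \qed
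\end{theorem}

The three parts of the next theorem are \cite[Lemma C.2]{BO}, \cite[Corollary 2.6]{Ki93}, and a consequence of \cite[Theorem 3.1]{Bo} (see \cite[Corollary 4.3]{ES}).

\begin{theorem}[Arveson, Kirchberg, Boca]\label{lp facts}
Let $A$ be a separable unital $C^*$-algebra.
\begin{enumerate}[(i)]
\item A pointwise norm limit of liftable ccp maps $A\to B/J$ is liftable.
\item If $A$ has the LP, then so does $M_n(A)$.
\item A free product of two groups with the LP has the LP. \qed
\end{enumerate}
\end{theorem}

We also need two simple lemmas on property FD.

\begin{lemma}\label{compare}
Let $f\colon\Gamma\to V$ be a homomorphism to an FD group. Let $\tau$ be a representation of a subgroup $H\leq\Gamma$ that is trivial on $H\cap\ker f$. Then $\|\tau(b)\|\leq\|b\|_\fin$ for all $b\in\C[H]$, where $\|b\|_\fin$ is computed in $\Gamma$.
\end{lemma}

\begin{proof}
As $\tau$ factors through $f(H)$ and $C^*f(H)\subseteq C^*V$, we have
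$\|\tau(b)\|\leq\|f(b)\|=\|f(b)\|_\fin\leq\|b\|_\fin$.
\end{proof}

Call a representation of $\Gamma$ \emph{ample} if it acts on a separable Hilbert space, is faithful on $C^*\Gamma$, and has infinite multiplicity. Its restriction to any subgroup is then ample too.

\begin{lemma}\label{ample}
Let $\pi$ be an ample representation of an FD group $\Gamma$ on $\Hil$. There are representations $\sigma_n$ of $\Gamma$ on $\Hil$ with finite image such that $\sigma_n(g)\to\pi(g)$ strongly for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
By property FD, there is an ample representation $\tau=\bigoplus_{k\geq1}\tau_k$ in which every $\tau_k$ has finite image. Replacing all but finitely many summands by trivial representations shows that $\tau$ is a strong limit of representations with finite image. By Voiculescu's theorem \cite[Section 1.7]{BO}, any two ample representations are approximately unitarily equivalent, so $\pi$ is a pointwise norm limit of unitary conjugates of $\tau$. A diagonal argument finishes the proof.
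\end{proof}

\section{Permanence properties for the LP and property FD}\label{s:perm}

\subsection{Amenable extensions}

\begin{proposition}\label{ext}
Let $N$ be a normal subgroup of $\Gamma$ with $\Gamma/N$ amenable.
\begin{enumerate}[(i)]
\item If every finitely generated subgroup of $N$ has the LP, then $\Gamma$ has the LP.
\item If $\Gamma/N$ is residually finite and $\|b\|=\|b\|_\fin$ for all $b\in\C[N]$, with $\|b\|_\fin$ computed in $\Gamma$, then $\Gamma$ is FD.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a finite set $S\subseteq\Gamma$ containing $1$, and $\epsilon>0$. By amenability there is a finite set $A\subseteq\Gamma$ that maps bijectively to a set $\bar A\subseteq\Gamma/N$ with
\[
c(g):=|g\bar A\cap\bar A|/|\bar A|\geq1-\epsilon\qquad(g\in S).
\]
Let $H$ be the subgroup generated by the finite set $A^{-1}SA\cap N$. With matrices indexed by $A$, define
\begin{align*}
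\alpha&\colon C^*\Gamma\to M_A(C^*H), & \alpha(a)&=\big[E_H(x^{-1}ay)\big]_{x,y\in A},\\
\beta&\colon M_A(C^*H)\to C^*\Gamma, & \beta\big([b_{xy}]\big)&=\frac1{|A|}\sum_{x,y\in A}x\,b_{xy}\,y^{-1}.
\end{align*}
If $v$ is the row $(y)_{y\in A}$, then $\alpha(a)$ is $E_H$ applied entrywise to $v^*av$, and $\beta(b)=vbv^*/|A|$. So both maps are ucp; $\alpha$ is unital because the elements of $A$ are distinct modulo $N$. For $g\in S$, exactly $|g\bar A\cap\bar A|$ pairs $(x,y)$ satisfy $x^{-1}gy\in H$, whence $\beta\alpha(g)=c(g)g$. Therefore $\beta\alpha\to\mathrm{id}$ pointwise in norm as $S$ grows and $\epsilon\to0$.

(i) Let $\phi\colon C^*\Gamma\to B/J$ be ccp. By Theorem \ref{lp facts}(ii), $\phi\beta$ is liftable, and hence so is $\phi\beta\alpha$. By Theorem \ref{lp facts}(i), $\phi$ is liftable.

(ii) Let $a\in\C[\Gamma]$ be supported in $S$. Choose a finite-index normal subgroup $\Gamma_1\geq N$ of $\Gamma$ with $A^{-1}SA\cap\Gamma_1\subseteq N$, and let $\lambda$ be the representation of $\Gamma$ on $\ell^2(\Gamma/\Gamma_1)$. For a representation $\sigma$ of $\Gamma$ with finite image, consider the isometry
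\[
W\colon(\xi_y)_{y\in A}\mapsto\sum_{y\in A}\sigma(y)\xi_y\otimes\delta_{y\Gamma_1}.
\]
The $(x,y)$ entry of $W^*(\sigma\otimes\lambda)(g)W$ is $\sigma(x^{-1}gy)$ if $x^{-1}gy\in\Gamma_1$, and is zero otherwise. Thus, applying $\sigma$ entrywise,
\[
\|\sigma(\alpha(a))\|=\|W^*(\sigma\otimes\lambda)(a)W\|\leq\|a\|_\fin .
\]
By hypothesis these $\sigma$ are jointly faithful on $C^*N$, hence on $M_A(C^*H)$. It follows that $\|\beta\alpha(a)\|\leq\|\alpha(a)\|\leq\|a\|_\fin$. Letting $\epsilon\to0$ gives $\|a\|\leq\|a\|_\fin$.
\end{proof}

\begin{corollary}\label{ext cor}
A group $\Gamma$ belongs to $\G$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\Gamma$ has a finite-index subgroup $N\in\G$;
\item $\Gamma=N\rtimes Q$, with $N\in\G$ finitely generated and $Q$ polycyclic.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we may assume that $N$ is normal. In both cases $\Gamma/N$ is amenable and residually finite, and the LP follows from Proposition \ref{ext}(i).

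Let $\tau$ be a representation of $N$ with finite image. Some finite-index subgroup $\Gamma_0\leq\Gamma$ satisfies $\Gamma_0\cap N\leq\ker\tau$. In (i), take $\ker\tau$ itself. In (ii), take $N_0\rtimes Q$, where $N_0\leq\ker\tau$ is characteristic and of finite index in $N$. Lemma \ref{compare}, applied to the finite quotient of $\Gamma$ by the normal core of $\Gamma_0$, gives $\|\tau(b)\|\leq\|b\|_\fin$ for $b\in\C[N]$. As $N$ is FD, Proposition \ref{ext}(ii) applies.
\end{proof}

\subsection{Graphs of groups}

We use standard Bass--Serre theory \cite{Se}, including the fact that a finite graph of finite groups has virtually free fundamental group \cite[II.2.6]{Se}. We also use Mal'cev's theorem \cite{Ma}: every subgroup of a polycyclic group is an intersection of finite-index subgroups.

\begin{proof}[Proof of Theorem \ref{comb}]
Let $\theta\colon\Gamma\to Q$ be the given homomorphism to a polycyclic group, and let $N=\ker\theta$.

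\emph{The LP.} The group $N$ acts on the Bass--Serre tree with trivial edge stabilizers. It is therefore a free product of a free group and of groups that embed in vertex groups. A finitely generated subgroup of $N$ lies in the free product of finitely many of these factors, so it has the LP by Theorems \ref{free} and \ref{lp facts}(iii). Now apply Proposition \ref{ext}(i).

\emph{Setting up for property FD.} Let $G_v$ be the vertex groups, and orient the edges. Each edge $e$ gives a subgroup $C_e$ of one vertex group and an embedding $c\mapsto c'$ of $C_e$ into a vertex group. Consider the group with a stable letter for \emph{every} edge,
\[
P=\langle\, G_v,\ t_e\mid t_ect_e^{-1}=c'\ \ (c\in C_e)\,\rangle .
\]
Killing the letters of a spanning tree maps $P$ onto $\Gamma$, and $\Gamma$ also embeds in $P$ \cite[I.5.1]{Se}. Pulling back $\theta$ and redefining $N$ accordingly, we may assume that $\Gamma=P$.

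Fix an ample representation $\pi$ of $\Gamma$ on $\Hil$. Applying Lemma \ref{ample} to each $G_v$, we get representations $\sigma_n$ of the free product $*_vG_v$ on $\Hil$ that have finite image on each $G_v$ and converge strongly to $\pi$ there. The subgroup
\[
D_{e,n}=\{c\in C_e:\sigma_n(c)=\sigma_n(c')=1\}
\]
has finite index in $C_e$. Choose finite-index normal subgroups $K_n\leq Q$ such that:
\begin{enumerate}[(a)]
\item $K_n$ is contained in every subgroup of $Q$ of index at most $n$;
\item for each edge $e$, if $c\in C_e$ and $\theta(c)\in K_n$, then $c\in D_{e,n}$.
\end{enumerate}
Condition (a) can be met because $Q$ is finitely generated. For (b), recall that $\theta$ is injective on $C_e$. By Mal'cev's theorem, some finite-index subgroup of $Q$ contains $\theta(D_{e,n})$ and misses its finitely many other cosets in $\theta(C_e)$. Take $K_n$ inside this subgroup, for every $e$.

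Let $\Gamma$ act by left translation on $Q$ and on $Q_n=Q/K_n$, and write $x_n$ for the image of $x\in Q$ in $Q_n$. Fix an enumeration of $Q$. The \emph{base point} of a $C_e$-orbit in $Q$ is its first element. The base point of a $C_e$-orbit in $Q_n$ is the image of the first element of $Q$ that lands in it. By (a) and Mal'cev's theorem, any two distinct $C_e$-orbits in $Q$ have distinct images in $Q_n$ for large $n$. Consequently,
\begin{equation}\label{base}
\text{if $r$ is a base point in $Q$, then $r_n$ is a base point for all large $n$.}
\end{equation}

\emph{Repairing the edge relations.} Write $x\in Q_n$ as $x=cr$, with $c\in C_e$ and $r$ a base point, and define a unitary on $\Hil$ by
\[
u_{e,n}(x)=\sigma_n(c')\,\pi(t_e)\,\sigma_n(c)^{-1}.
\]
By (b), this does not depend on the choice of $c$. It satisfies
\begin{equation}\label{equi}
u_{e,n}(dx)\,\sigma_n(d)=\sigma_n(d')\,u_{e,n}(x)\qquad(d\in C_e).
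\end{equation}
Define unitaries on $\Hil\otimes\ell^2(Q_n)$ by
\begin{align*}
\rho_n(g)(\xi\otimes\delta_x)&=\sigma_n(g)\xi\otimes\delta_{gx}\qquad(g\in G_v),\\
\rho_n(t_e)(\xi\otimes\delta_x)&=u_{e,n}(x)\xi\otimes\delta_{t_ex}.
\end{align*}
Line \eqref{equi} and the equality $t_edx=d't_ex$ give $\rho_n(t_e)\rho_n(d)=\rho_n(d')\rho_n(t_e)$. So $\rho_n$ is a representation of $\Gamma$.

Each $\rho_n(G_v)$ is finite. Hence $\rho_n$ factors through the HNN extension of $*_v\rho_n(G_v)$ along the isomorphisms $\rho_n(c)\mapsto\rho_n(c')$, which are well defined since they are conjugation by $\rho_n(t_e)$. This group is virtually free, so it is FD by Theorem \ref{free} and Corollary \ref{ext cor}(i). By Lemma \ref{compare},
\begin{equation}\label{bound}
\|\rho_n(b)\|\leq\|b\|_\fin\qquad(b\in\C[\Gamma]).
\end{equation}

\emph{Passing to the limit.} For all $g\in\Gamma$ and $x\in Q_n$ we can write
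\[
\rho_n(g)(\xi\otimes\delta_x)=w_n(g,x)\xi\otimes\delta_{gx},
\]
where the $w_n(g,x)$ are unitaries with $w_n(gh,x)=w_n(g,hx)w_n(h,x)$. We claim that $w_n(g,x_n)\to\pi(g)$ strongly for all $g\in\Gamma$ and $x\in Q$.

Multiplication and inversion of unitaries are strongly continuous, so the elements $g$ for which the claim holds for all $x$ form a subgroup. This subgroup contains each $G_v$. To see that it contains $t_e$, write $x=cr$ with $c\in C_e$ and $r$ a base point in $Q$. By \eqref{base}, for large $n$,
\[
w_n(t_e,x_n)=\sigma_n(c')\pi(t_e)\sigma_n(c)^{-1},
\]
which tends strongly to $\pi(c't_ec^{-1})=\pi(t_e)$. This proves the claim.

Finally, $N$ acts trivially on $Q_n$. So for $b\in\C[N]$ and $\xi\in\Hil$, the claim and \eqref{bound} give
\[
\|\pi(b)\xi\|=\lim_n\|\rho_n(b)(\xi\otimes\delta_1)\|\leq\|b\|_\fin\|\xi\| .
\]
As $\pi$ is faithful, $\|b\|=\|b\|_\fin$. Proposition \ref{ext}(ii) shows that $\Gamma$ is FD.
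\end{proof}

\begin{corollary}\label{comb cor}
The class $\G$ is closed under finite free products. Moreover, if $G\in\G$ and some homomorphism from $G$ to a polycyclic group is injective on $C\leq G$, then
\[
\langle G,t\mid [t,c]=1\ \ (c\in C)\rangle\in\G .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{comb}, first with the trivial homomorphism, and then with the given homomorphism extended by $t\mapsto1$.
\end{proof}

\begin{remark}
One cannot replace ``polycyclic'' by ``solvable'' in Theorem \ref{comb}. The edge group of the Baumslag--Solitar group $BS(2,3)$ embeds in a metabelian quotient, but $BS(2,3)$ is not residually finite, and so is not FD.
\end{remark}

\section{Examples of groups with the LP and property FD}\label{s:ex}

\subsection{Low-dimensional manifolds}

\begin{theorem}\label{manifold}
Let $M$ be a connected manifold of dimension at most $3$ with $\pi_1(M)$ finitely generated. Then $\pi_1(M)\in\G$.
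\end{theorem}

We use the following summary of the structure theory of $3$-manifolds.

\begin{theorem}\label{structure}
A closed orientable prime $3$-manifold with infinite fundamental group has a finite cover of one of the following types:
\begin{enumerate}[(a)]
\item a bundle over the circle whose fiber is a closed orientable surface;
\item an oriented circle bundle over a closed orientable surface of positive genus;
\item a union of finitely many pieces $\Sigma_v\times S^1$, glued in pairs along their boundary tori, where each $\Sigma_v$ is a compact orientable surface of positive genus with non-empty boundary, and on each torus the circle fibers of the two sides are linearly independent in homology. \qed
\end{enumerate}
\end{theorem}

This follows from geometrization; see \cite{AFW} for an account. Sol manifolds give (a), and Seifert manifolds give (a) or (b). Manifolds with a hyperbolic piece give (a) by the virtual fibering theorems \cite{Ag,Wi,PW}. The non-geometric graph manifolds give (c) by \cite[Lemma 2.1]{KL}; see also \cite[Lemma 2.1]{Su}.

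Let $\Heis=\langle x,y,z\mid[x,y]=z,\ z\text{ central}\rangle$ be the integer Heisenberg group. It is polycyclic, $z$ has infinite order, and $[x,y^k]=z^k$ for all $k\in\Z$.

\begin{lemma}\label{heis}
Let $M$ be of type (c), and suppose that its pieces are colored black and white so that every torus joins pieces of different colors. Then some homomorphism $\pi_1(M)\to\Heis\times\Heis$ is injective on the fundamental group of each torus.
\end{lemma}

Granting the lemma for the moment, we prove the theorem.

\begin{proof}[Proof of Theorem \ref{manifold}]
We use throughout that $\G$ is closed under subgroups and finite-index overgroups. Multiplying by circles, we may assume that $\dim M=3$. By Scott's core theorem \cite{Sc} we may assume that $M$ is compact, and after passing to a double cover, that it is orientable. A manifold with boundary is a retract of its double, so we may assume that $M$ is closed. By the prime decomposition and Corollary \ref{comb cor}, we may assume that $M$ is prime. Finite groups are in $\G$, so it remains to treat the three types in Theorem \ref{structure}.

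First let $\Sigma$ be a closed orientable surface. If $\Sigma$ is not a sphere, a non-separating curve splits $\pi_1(\Sigma)$ as an HNN extension of a free group, over a cyclic group that embeds in $H_1(\Sigma;\Z)$. So $\pi_1(\Sigma)\in\G$ by Theorem \ref{comb}.

In type (a), $\pi_1(M)=\pi_1(\Sigma)\rtimes\Z$, and Corollary \ref{ext cor}(ii) applies.

In type (b), with base $\Sigma$, there is an integer $k$ such that
\[
\pi_1(M)=\Big\langle a_i,b_i,f\ \Big|\ f\text{ central},\ \prod_i[a_i,b_i]=f^k\Big\rangle .
\]
Map this to $\Heis$ by $a_1\mapsto x$, $b_1\mapsto y^k$, $f\mapsto z$, sending the other generators to $1$. This map is injective on $\langle f\rangle$, the kernel of the projection to $\pi_1(\Sigma)$. So $\pi_1(M)$ embeds in $\pi_1(\Sigma)\times\Heis$, which is in $\G$ by Corollary \ref{ext cor}(ii).

In type (c), after passing to a double cover if necessary, the graph dual to the decomposition is bipartite. The vertex groups are products of a finitely generated free group with $\Z$, so they are in $\G$ by Corollary \ref{ext cor}(ii). Lemma \ref{heis} and Theorem \ref{comb} complete the proof.
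\end{proof}

\begin{proof}[Proof of Lemma \ref{heis}]
Orient the circle factor of each piece. On each torus $T$, the black and white fibers form a basis of $H_1(T;\Q)$. So there are an integer $m\geq1$, independent of $T$, and homomorphisms $\chi_T\colon\pi_1(T)\to\Z$ taking the value $m$ on the black fiber and $0$ on the white fiber.

The fundamental group of a piece has a presentation
\[
\Big\langle a_i,b_i,c_j,f\ \Big|\ f\text{ central},\ \prod_i[a_i,b_i]=\prod_jc_j\Big\rangle ,
\]
in which the boundary tori $T_j$ have fundamental groups $\langle c_j,f\rangle$. The integer $\chi_{T_j}(f)$ is independent of $j$, as it depends only on the color of the piece. Put $k=\sum_j\chi_{T_j}(c_j)$. Since the genus is positive, we can define a homomorphism to $\Heis$ by
\[
f\mapsto z^{\chi_{T_j}(f)},\qquad c_j\mapsto z^{\chi_{T_j}(c_j)},\qquad a_1\mapsto x,\qquad b_1\mapsto y^k,
\]
sending the other generators to $1$.

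On each torus $T$, the homomorphisms from both sides restrict to $g\mapsto z^{\chi_T(g)}$. Sending all stable letters to $1$, we obtain a homomorphism $\pi_1(M)\to\Heis$. Exchanging the colors gives a second one. On $\pi_1(T)$ the two together record non-zero multiples of the coordinates in the basis of fibers, so their product is injective there.
\end{proof}

\begin{remark}
Using a handle to absorb the boundary data is a familiar device; compare the representations of graph manifold groups into $\widetilde{PSL}(2,\mathbb R)$ in \cite{DW}. Sun \cite{Su} studies related chains of subgroups in graph manifold groups by constructing covers.
\end{remark}

\subsection{Free-by-cyclic and one-relator groups}

A group is \emph{free-by-cyclic} if it has the form $F\rtimes_\phi\Z$ with $F$ free, possibly of infinite rank. Feighn and Handel \cite{FH} proved that every finitely generated free-by-cyclic group is finitely presented. This quickly gives a weak, local version of Linton's embedding theorem \cite{Li}, which is all that Proposition \ref{ext} requires.

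\begin{proposition}\label{fbc}
Finitely generated virtually free-by-cyclic groups belong to $\G$.
\end{proposition}

\begin{proof}
By Corollary \ref{ext cor}(i), we may assume that $\Gamma=F\rtimes_\phi\langle t\rangle$. The LP follows from Proposition \ref{ext}(i).

Let $b\in\C[F]$. Choose a finite set $S\subseteq F$ containing the support of $b$, such that $S\cup\{t\}$ generates $\Gamma$. Take a finite presentation of $\Gamma$ on these generators. Each relator has exponent sum zero in $t$. So for some $m$, all relators are words in the elements $t^ist^{-i}$ with $s\in S$ and $|i|\leq m$.

Fix a basis of $F$. A finite part of it generates a subgroup $L_0$ containing $\phi^i(S)$ for all $|i|\leq m$. A larger finite part generates a subgroup $L$ containing $L_0$ and $\phi(L_0)$. The groups $L_0$ and $\phi(L_0)$ are free factors of $F$, hence of $L$ by the Kurosh subgroup theorem, and they have the same rank. Thus $\phi|_{L_0}$ extends to an automorphism $\psi$ of $L$, and $\psi^i(s)=\phi^i(s)$ for $s\in S$ and $|i|\leq m$.

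The relators of $\Gamma$ therefore hold in $V=L\rtimes_\psi\langle t\rangle$. We obtain a homomorphism $\Gamma\to V$ that is the identity on $\langle S\rangle$. The group $V$ is FD by Corollary \ref{ext cor}(ii). Lemma \ref{compare}, applied to a faithful representation of $C^*\langle S\rangle$, gives $\|b\|\leq\|b\|_\fin$. So $\Gamma$ is FD by Proposition \ref{ext}(ii).
\end{proof}

\begin{example}\label{onerel}
Kielak and Linton \cite[Corollaries 1.2, 1.4 and 1.5]{KiL} proved that a finitely generated one-relator group is virtually free-by-cyclic if it has torsion, negative immersions, or a $C'(1/6)$ relator. Baumslag and Taylor \cite{BT} proved that a torsion-free one-relator group with non-trivial center is free-by-cyclic. As in \cite{FW}, all these groups are thus covered by Proposition \ref{fbc}.
\end{example}

\subsection{Limit groups}

A \emph{limit group} is a finitely generated fully residually free group. By a theorem of Kharlampovich--Myasnikov \cite{KM} (see also \cite[Section 4]{CG}), every limit group embeds in the last term of a finite sequence of limit groups $G_0,\dots,G_k$, where $G_0$ is free and
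\[
G_{i+1}=\langle G_i,t\mid[t,c]=1\ \ (c\in C_i)\rangle .
\]
Here $C_i$ is the centralizer of a non-trivial element of $G_i$, and is free abelian of finite rank.

\begin{proposition}\label{limit}
Limit groups belong to $\G$.
\end{proposition}

\begin{proof}
Free groups are residually torsion-free nilpotent by Magnus's theorem, and hence so is each $G_i$. Among the torsion-free nilpotent quotients $\theta$ of $G_i$, choose one for which $C_i\cap\ker\theta$ has least rank. This intersection is trivial: otherwise, taking the product with a torsion-free nilpotent quotient in which one of its elements survives would lower the rank. Finitely generated nilpotent groups are polycyclic, so $G_k\in\G$ by induction and Corollary \ref{comb cor}.
\end{proof}

\subsection{Right-angled Artin groups}

Write $A(X)$ for the right-angled Artin group of a finite graph $X$. The graph is \emph{chordal} if it has no induced cycle of length four or more.

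\begin{proposition}\label{raag}
If $X$ is chordal, then $A(X)\in\G$.
\end{proposition}

\begin{proof}
We induct on the number of vertices, starting from the trivial group. By Dirac's theorem \cite{Di}, $X$ has a vertex $t$ whose neighbors are pairwise adjacent. These neighbors generate an abelian subgroup $C$ of $G=A(X\setminus\{t\})$, which embeds in the abelianization of $G$. The graph $X\setminus\{t\}$ is chordal and $A(X)=\langle G,t\mid[t,c]=1\ (c\in C)\rangle$, so Corollary \ref{comb cor} applies.
\end{proof}

\section{Applications to group stability}\label{s:stab}

For each $k$, fix a unitarily invariant norm $|\cdot|_k$ on $M_k(\C)$ with $|1|_k=1$. The norms named in Theorem \ref{main} are all of this kind.

\begin{definition}\label{stab def}
An \emph{asymptotic representation} of $\Gamma$ is a sequence of maps $\phi_n\colon\Gamma\to U(k_n)$ with $|\phi_n(gh)-\phi_n(g)\phi_n(h)|_{k_n}\to0$ for all $g,h\in\Gamma$. The group is \emph{very flexibly stable} if for every such sequence there are finite-dimensional representations $\sigma_n$ on spaces $\Hil_n$, and isometries $v_n\colon\C^{k_n}\to\Hil_n$, such that
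\[
|v_n^*\sigma_n(g)v_n-\phi_n(g)|_{k_n}\to0\qquad(g\in\Gamma).
\]
\end{definition}

The last step is the standard one; compare \cite[Theorem 6.4]{EcS} and \cite[Section 7]{FW}.

\begin{theorem}\label{stab}
Every $\Gamma\in\G$ is very flexibly stable, and the $\sigma_n$ can be chosen to have finite image.
\end{theorem}

\begin{proof}
Every contraction in $M_k(\C)$ is a convex combination of unitaries. Hence $|abc|_k\leq\|a\|\,|b|_k\,\|c\|$, and in particular $|a|_k\leq\|a\|$. So the sequences with $|a_n|_{k_n}\to0$ form a closed ideal $J$ in the $C^*$-algebra $B=\prod_nM_{k_n}(\C)$.

An asymptotic representation $(\phi_n)$ defines a unital $*$-homomorphism $C^*\Gamma\to B/J$. By the LP it has a ucp lift $(\psi_n)$, so $|\psi_n(g)-\phi_n(g)|_{k_n}\to0$ for all $g$. Stinespring's theorem writes $\psi_n=v_n^*\pi_n(\cdot)v_n$, with $v_n$ an isometry and $\pi_n$ a representation on a separable Hilbert space. After adding a direct summand, we may assume that $\pi_n$ is ample.

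Enumerate $\Gamma$. Since $v_n$ has finite rank, Lemma \ref{ample} gives a representation $\sigma_n$ with finite image such that $\|v_n^*\sigma_n(g)v_n-\psi_n(g)\|<1/n$ for the first $n$ elements $g$. Now restrict $\sigma_n$ to the finite-dimensional invariant subspace $\Hil_n$ spanned by $\sigma_n(\Gamma)v_n\C^{k_n}$.
\end{proof}

\end{document}
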